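\documentclass[11pt]{amsart}
\usepackage{fullpage}
\usepackage{amsthm,amsfonts,amssymb,amsmath}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{A pointwise Mott bound for the ac-conductivity of the Anderson model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For the Anderson model on $\ZZ^d$ with Fermi energy in the localization region, Klein, Lenoble and M\"uller bounded the mean of the ac-conductivity over the frequencies in $[0,\nu]$ by $C\nu^2\log^{d+2}(1/\nu)$. We prove that this bound holds at each small frequency, without averaging, in every dimension and for every bounded, compactly supported single-site density. We deduce it from the same bound on the density of the current-current correlation measure near the diagonal. The main step is an estimate of the joint density of two eigenvalues which stays uniform as they approach each other.
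\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the low frequency conductivity of the Anderson model
\begin{equation}\label{model}
(Hu)(x)=\sum_{y\sim x}u(y)+V_x\,u(x),\qquad u\in\ell^2(\ZZ^d),\quad d\ge1,
\end{equation}
where $y\sim x$ means that $x$ and $y$ are nearest neighbors. Let $J=i[H,X_1]$ be the velocity in the first direction, so that $(Ju)(x)=i(u(x+e_1)-u(x-e_1))$. The current-current correlation measure is the finite positive measure $m$ on $\RR^2$ defined by
\begin{equation}\label{defm}
\iint f(E)g(E')\,dm(E,E')=\EE\langle\delta_0,f(H)Jg(H)J\delta_0\rangle .
\end{equation}
The Kubo formula, recalled in Section \ref{seccond}, turns $m$ into a measure $\Sigma$ on the frequency axis. The real part $\sigma(\nu)$ of the ac-conductivity is the density of $\Sigma$, if there is one. For a Fermi energy in the localization region, Mott \cite{Mott} predicted that
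\begin{equation}\label{mott}
\sigma(\nu)\sim c\,\nu^2\Big(\log\frac1\nu\Big)^{d+1},\qquad\nu\downarrow0 .
\end{equation}

\bigskip

The measure $\Sigma$ was introduced by Klein, Lenoble and M\"uller \cite{KLM}; see \cite{KM} for positive temperature. They left open whether $\sigma(\nu)$ exists as a function, and proved the averaged estimate
\begin{equation}\label{klm}
\frac1\nu\,\Sigma([0,\nu])\le C\nu^2\Big(\log\frac1\nu\Big)^{d+2}
\end{equation}
for small $\nu$. Combes, Germinet and Hislop \cite{CGH} showed that the averages of $m$ over squares shrinking to a localized point of the diagonal $E=E'$ tend to zero. At strong disorder and for analytic single-site densities, $m$ is known to have an analytic density outside a strip around the diagonal \cite{BH,KKN}. Small frequencies, however, correspond to the inside of that strip.

\bigskip

We work under the hypotheses of \cite{KLM}. The first one is that
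\begin{equation}\tag{\bf H1}
\text{the $V_x$ are independent, with a common bounded density $\rho$ supported in some $[-A,A]$.}
\end{equation}
The second one is localization on a bounded open interval $I$: there are $s\in(0,1)$ and $C,c>0$ such that
\begin{equation}\tag{\bf H2}
\EE\,|\langle\delta_x,(H-E-i\eta)^{-1}\delta_y\rangle|^s\le Ce^{-c|x-y|},\qquad E\in I,\quad 0<\eta\le1,\quad x,y\in\ZZ^d .
\end{equation}
Condition {\bf(H2)} holds near the edges of the spectrum. At large disorder, and at any disorder if $d=1$, it holds on an interval containing the whole spectrum \cite{AM,ASFH,Minami}.

\bigskip

Our purpose is to remove the average from \eqref{klm}. We show that the restriction of $m$ to $I\times I$ has a density, and that
\begin{equation}\label{goal}
\frac{dm}{dE\,dE'}\le C\,|E-E'|^2\,\LL(E-E')^{d+2},\qquad \LL(\nu):=\log\Big(2+\frac1{|\nu|}\Big).
\end{equation}
This gives $\sigma(\nu)\le C\nu^2\LL(\nu)^{d+2}$ for small $\nu$, whenever the Fermi energy lies in $I$. The power of the logarithm is that of \eqref{klm}. We do not reach the power $d+1$ of \eqref{mott}, and we prove no lower bound.

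\bigskip

The proof of \eqref{klm} rests on Minami's estimate \cite{Minami}, which counts pairs of eigenvalues lying in the same interval; see \cite{CGK} for nested intervals. For \eqref{goal} one needs a bound on the joint \emph{density} of two eigenvalues, uniformly in their distance. Aizenman and Warzel \cite{AW} obtained a bound of this kind for eigenfunctions localized in separate regions, by a multiparameter spectral averaging which we also use. Klopp \cite{Klopp} obtained decorrelation estimates at two fixed distinct energies, when $d=1$ or when the energies are far apart, by showing that the gradients of the two eigenvalues with respect to the potential are not collinear.

Neither result covers the pairs responsible for \eqref{mott}. These are the even and odd combinations of two distant resonant states. Their eigenvalues are close, and their gradients are almost equal. The obstruction is visible for the matrix $\left(\begin{smallmatrix}V_1&t\\ t&V_2\end{smallmatrix}\right)$ with $t\ne0$ fixed: the density of its eigenvalue gap is unbounded near $2|t|$. We must show that the surrounding disorder removes this singularity, however small $t$ is.

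We do so in two steps. First, near one of the two wells we find two sites at which the Jacobian of the eigenvalue pair has a size $\delta\gtrsim|\nu|$, where $\nu$ is the gap. This comes from a count of transcendence degrees, in which a boundary is compared with a volume as in \cite{DS,BK}. Second, we show that the potential at a third site is then confined to an interval of length $O(|\nu|+\delta^2)$. This gain compensates the factor $1/\delta$ lost in the averaging.

\bigskip

Sections \ref{secpair} and \ref{seccond} contain the statements on eigenvalue pairs and on the conductivity. They are proved in Sections \ref{proofpair} and \ref{proofcond} respectively. The algebraic lemmas are gathered in Section \ref{sectech}.

\bigskip

We write $|x|$ for the maximum norm, $\Lambda_r(x)=\{y:|y-x|\le r\}$ and $\Lambda_r=\Lambda_r(0)$. Whenever two energies $E,E'$ are in play, $\nu$ stands for $E'-E$. The constants $C,c>0$ may change from line to line. They depend only on $d$, $\rho$, $I$ and the constants in {\bf(H2)}.

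\section{The density of eigenvalue pairs}\label{secpair}

\subsection{The two centers of a pair}
Let $H_L$ be the operator \eqref{model} on the torus $\TT=(\ZZ/L\ZZ)^d$, equipped with the quotient distance. We always assume $L\ge L_0$, where $L_0$ is a large constant. The discriminant of the characteristic polynomial of $H_L$ is a polynomial in $V$, and it is nonzero when the $V_x$ are far apart. The spectrum is therefore almost surely simple. We denote by $\lambda_j$ the ordered eigenvalues, and by $\psi_j$ real orthonormal eigenvectors.

For two functions $u,u'$ we set
$$W_\pm(x,x')=u(x)u'(x')\pm u(x')u'(x).$$
Given $j\neq k$, and unless stated otherwise, we take $u=\psi_j/\|\psi_j\|_\infty$ and $u'=\psi_k/\|\psi_k\|_\infty$. The \emph{centers} $(y_{jk},z_{jk})$ are a pair of sites $(y,z)$ maximizing $|W_-(y,z)|$, ties being broken by a fixed order. They are distinct. Every $f$ in the span of $u,u'$ satisfies
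$$f(x)W_-(y,z)=f(y)W_-(x,z)+f(z)W_-(y,x),$$
and hence
\begin{equation}\label{maxvol}
\|f\|_\infty\le|f(y_{jk})|+|f(z_{jk})| .
\end{equation}
Since $\partial\lambda_j/\partial V_w=\psi_j(w)^2$, the absolute Jacobian of $(V_w,V_{w'})\mapsto(\lambda_j,\lambda_k)$ is
$$D_{jk}(w,w')=\big|\psi_j(w)^2\psi_k(w')^2-\psi_j(w')^2\psi_k(w)^2\big| .$$

In finite volume, localization enters only through the next lemma. From now on, $Y$ denotes a nonempty subset of $\TT$ with at most four elements.

\begin{lem}\label{lemloc}
Assume {\bf(H1)-(H2)}. There are a constant $a\in(0,\frac12]$ and, for every $Y$, a Borel function $N_Y(E,E')\ge1$ of two energies and of $(V_x)_{x\notin Y}$, such that
$$\EE\,N_Y(E,E')^{10}\le C,\qquad E,E'\in I .$$
Moreover, for all $j\ne k$ and all $Y$, the number $N=N_Y(\lambda_j,\lambda_k)$ satisfies
\begin{gather}
\|u\|_1+\|u'\|_1\le N,\qquad D_{jk}\ge N^{-2}|W_+W_-|,\label{N1}\\
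\|W_-(x,\cdot)\|_\infty\ge |u(x)|/N\quad(x\in\TT),\qquad |W_-(y_{jk},z_{jk})|\ge1/N,\label{N2}\\
\exp\big(a\dist(y_{jk},Y)+a\dist(z_{jk},Y)\big)\le N^3.\label{N3}
\end{gather}
\end{lem}

\subsection{Averaging over two sites}
We use the averaging principle of \cite{AW} in the following form. A proof is included for completeness.

\begin{lem}\label{lemav}
Assume {\bf(H1)}. Let $w\ne w'$, and let $\Phi(E,E')\ge0$ be a Borel function of two energies and of $(V_x)_{x\ne w,w'}$. Then
$$\EE\sum_{j\ne k}D_{jk}(w,w')\,\Phi(\lambda_j,\lambda_k)\le2\|\rho\|_\infty^2\iint\EE\,\Phi(E,E')\,dE\,dE' .$$
\end{lem}

To exploit it we need lower bounds on the Jacobian which do not involve the potential at the sites being averaged. They are provided by the next lemma.

\begin{lem}\label{lemnd}
Assume {\bf(H1)}. There are a constant $R$ and, for every $y\in\TT$ and every $Y$, a Borel function $\theta_{y,Y}\in[0,1]$ of $(V_x)_{x\notin Y}$ with $\EE\,\theta_{y,Y}^{-8}\le C$, such that the following holds. Let $u,u'$ be any real eigenvectors of $H_L$, with eigenvalues $E\ne E'$, for which
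\begin{equation}\label{hypnd}
|u(y)|,\,|u'(y)|\ge\tfrac14,\qquad |u(x)|,\,|u'(x)|\le e^{|x-y|}\quad(x\in\TT).
\end{equation}
Then there are distinct $w,w'\in\Lambda_R(y)$ such that, for every $Y$,
\begin{equation}\label{nd}
|u(w)|\ge\theta_{y,Y},\qquad|W_+(w,w')|\ge\theta_{y,Y},\qquad|W_-(w,w')|\ge\theta_{y,Y}\,|E-E'| .
\end{equation}
\end{lem}

\subsection{Main finite volume result}

\begin{theorem}\label{thmpair}
Assume {\bf(H1)-(H2)}. For all distinct $y,z\in\TT$ and every Borel function $\varphi\ge0$ vanishing outside $I^2$,
\begin{equation}\label{pair}
\EE\sum_{j\ne k}\one_{\{(y_{jk},z_{jk})=(y,z)\}}\,\varphi(\lambda_j,\lambda_k)\le C\iint\varphi\,dE\,dE' .
\end{equation}
In particular, for every Borel set $B\subset I^2$,
$$\EE\,\#\{(j,k):j\ne k,\ (\lambda_j,\lambda_k)\in B\}\le CL^{2d}|B| .$$
\end{theorem}

When $B$ is a square centered on the diagonal, the last inequality is Minami's estimate. Here $B$ may have any shape and may come arbitrarily close to the diagonal.

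\section{The ac-conductivity}\label{seccond}

We return to the operator on $\ZZ^d$ and state our main result.

\begin{theorem}\label{thmmain}
Assume {\bf(H1)-(H2)}. For every Borel set $B\subset I^2$,
$$m(B)\le C\iint_B|E-E'|^2\,\LL(E-E')^{d+2}\,dE\,dE' .$$
\end{theorem}

Let $f(E)=(1+e^{\beta(E-E_F)})^{-1}$ for $0<\beta<\infty$, and $f=\one_{(-\infty,E_F]}$ for $\beta=\infty$. The conductivity measure of \cite{KLM,KM} is
\begin{equation}\label{kubo}
\Sigma(B)=\pi\iint\one_B(E'-E)\,\frac{f(E)-f(E')}{E'-E}\,dm(E,E').
\end{equation}
On the diagonal, the quotient is read as $-f'(E)$ if $\beta<\infty$, and as $0$ if $\beta=\infty$ and $E_F\in I$. When the electric field is switched on at rate $\eta>0$, the real part of the conductivity is the Poisson integral
$$\sigma_\eta(\nu)=\frac1\pi\int\frac{\eta}{(\nu-\nu')^2+\eta^2}\,\Sigma(d\nu').$$

\begin{cor}\label{cormain}
Assume {\bf(H1)-(H2)}, and let $\beta=\infty$ and $(E_F-\nu_0,E_F+\nu_0)\subset I$. Then $\Sigma$ has a density $\sigma$ on $(-\nu_0,\nu_0)$, with
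$$\sigma(\nu)\le C\nu^2\LL(\nu)^{d+2}.$$
Moreover, for every $\nu$ with $0<|\nu|<\nu_0$,
$$\limsup_{\eta\downarrow0}\sigma_\eta(\nu)\le C\nu^2\LL(\nu)^{d+2}.$$
If $I$ contains the almost sure spectrum of $H$, the same conclusions hold with $\nu_0=\infty$, uniformly in $E_F\in I$ and $\beta\in(0,\infty]$.
\end{cor}

\section{Proof of the finite volume results}\label{proofpair}

\subsection{Proof of Lemma \ref{lemloc}}
We view functions on $\TT$ as periodic functions on $\ZZ^d$. For $1\le r\le L/2$, let $\eps_r(x,E)$ be the maximum of $|g(x)|$ over all $g:\Lambda_r(x)\to[-1,1]$ solving $(H-E)g=0$ on $\Lambda_{r-1}(x)$. Set $\eps_0=1$. The function $\eps_r$ is upper semicontinuous in $(V,E)$. It involves only the potential in $\Lambda_{r-1}(x)$, whose sites are distinct in $\TT$. Its law can thus be computed for the model on $\ZZ^d$, with $x=0$.

Extend such a function $g$ by zero. For $E\in I$, the function $(H-E)g$ is bounded by $C$ and supported in $\{r\le|x|\le r+1\}$. With $G=(H-E-i\eta)^{-1}$, this gives
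$$\eps_r(0,E)\le C\sum_{r\le|x|\le r+1}|G(0,x)|+\eta\sum_{|x|\le r}|G(0,x)| .$$
We raise this to the power $s$, apply {\bf(H2)} and let $\eta\downarrow0$. Since $\eps_r\le1$, we find $c_0>0$ such that
$$\EE\,\eps_r^{10}\le\EE\,\eps_r^s\le Ce^{-c_0r},\qquad E\in I .$$
Put $a=\min(c_0/20,1/2)$, $r(x)=\dist(x,Y)$ and
$$N_Y(E,E')=\sum_{x\in\TT}e^{ar(x)}\big(\eps_{r(x)}(x,E)+\eps_{r(x)}(x,E')\big).$$
This function does not depend on the potential in $Y$. The moment bound follows from Minkowski's inequality.

The normalized eigenvectors $u,u'$ are competitors in the definition of $\eps_r$, so that
\begin{equation}\label{weighted}
\sum_xe^{ar(x)}\big(|u(x)|+|u'(x)|\big)\le N .
\end{equation}
As $\|\psi_j\|_\infty^{-2}=\|u\|_2^2\le\|u\|_1$, and likewise for $\psi_k$, we obtain \eqref{N1}. Orthogonality gives
$$\sum_{x'}W_-(x,x')u'(x')=u(x)\|u'\|_2^2 .$$
Since $\|u'\|_2\ge1$ and $\|u'\|_1\le N$, the first inequality of \eqref{N2} follows. The second one is obtained by choosing $x$ with $|u(x)|=1$. Finally, at the centers $(y,z)$, \eqref{weighted} yields
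$$\frac1N\le\big(|u(y)|+|u'(y)|\big)\big(|u(z)|+|u'(z)|\big)\le N^2e^{-ar(y)-ar(z)},$$
which is \eqref{N3}. \qed

\subsection{Proof of Lemma \ref{lemav}}
Fix the potential outside $\{w,w'\}$, and bound the density of $(V_w,V_{w'})$ by $\|\rho\|_\infty^2$. The eigenvalues are smooth on the open subset of $\RR^2$ where the spectrum is simple. By the area formula, it suffices to show that for given $(E,E')$ there are at most two choices of $(V_w,V_{w'},j,k)$ with simple spectrum, $(\lambda_j,\lambda_k)=(E,E')$ and $D_{jk}(w,w')\ne0$.

The point $(V_w,V_{w'})$ determines $j$ and $k$. It is a common zero of $p=\det(H_L-E)$ and $p'=\det(H_L-E')$. Their gradients there are nonzero multiples of $\nabla\lambda_j$ and $\nabla\lambda_k$, and so are independent. Both polynomials lie in the span of $1,V_w,V_{w'},V_wV_{w'}$. Hence a nontrivial linear combination of $p$ and $p'$ is affine. The points to be counted are therefore transversal intersections of a line with a curve of degree at most two. There are at most two of these. \qed

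\subsection{Proof of Lemma \ref{lemnd}}
Let $n$ and $P$ be the integer and the polynomial given by Lemma \ref{lemalg} below. For a cube $Q$ of radius $n$, let $P(Q)$ be the value of $P$ on the potential in $Q$. Since $P\neq0$, the sublevel set estimate for polynomials \cite{CW} and {\bf(H1)} give $\alpha>0$ such that
$$\PP(|P(Q)|\le t)\le Ct^\alpha,\qquad t>0 .$$
Fix an integer $K$ with $\alpha(K-4)>16$. Put $R=2K(2n+1)$, and take $L_0>2R+2$. Define
$$p_{y,Y}=\min\,\max_{1\le i\le K-4}|P(Q_i)|,$$
where the minimum runs over the families of $K-4$ disjoint cubes $Q_i$ of radius $n$ in $\Lambda_R(y)\setminus Y$. Such families exist, and their number is bounded. By independence, $\PP(p_{y,Y}\le t)\le Ct^{\alpha(K-4)}$, whence $\EE\,p_{y,Y}^{-16}\le C$. We shall take $\theta_{y,Y}=c\,p_{y,Y}^2$ with $c$ small.

We first locate a cube on which $u$ and $P$ are both large, using the standard cone property (see \cite{LZ}). The eigenvalue equation at $x+e_1$ expresses $u(x)$ through the values of $u$ at $x+e_1$ and at the other neighbors of $x+e_1$. One of these sites $x^*$ thus satisfies $|u(x^*)|\ge c|u(x)|$. It also satisfies $x_1^*-x_1\in\{1,2\}$ and $|x^*-x|\le2$. We iterate this step from $y$ and keep every $(2n+1)$-th site. This produces $K$ disjoint cubes of radius $n$ in $\Lambda_R(y)$, with $|u|\ge c$ at their centers.

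Let $Q$ maximize $|P|$ among these cubes. At least $K-4$ of them avoid any given $Y$, so that $|P(Q)|\ge p_{y,Y}$ for every $Y$. We may assume $P(Q)\ne0$, since otherwise \eqref{nd} is trivial. We apply Lemma \ref{lemalg} in $Q$, where $|u|\le e^R$. With $\tau=c|P(Q)|$, it gives a site $w$, lying in $Q$ together with its neighbors, such that
\begin{equation}\label{star}
|u(w)|\ge\tau,\qquad\Big|\nu u(w)+2\sum_{x\in T}u(x)\Big|\ge\tau
\end{equation}
for every nonempty set $T$ of neighbors of $w$. Both $\tau$ and $|\nu|$ are bounded by a constant. It is therefore enough to find $w'\in\Lambda_R(y)$ with
\begin{equation}\label{enough}
|W_+(w,w')|\ge c\tau^2,\qquad|W_-(w,w')|\ge c\tau^2|\nu| .
\end{equation}
Note that the second inequality forces $w'\ne w$.

\subsubsection*{Case 1: $|u'(w)|\le\tau/8$.}
By \eqref{hypnd} and \eqref{star}, we have $|W_\pm(w,y)|\ge\tau/4-\tau/8$. We take $w'=y$.

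\subsubsection*{Case 2: $|u'(w)|>\tau/8$.}
Let $T$ be the set of neighbors $x$ of $w$ with $|W_+(w,x)|<\tau^2/(32d)$. The two eigenvalue equations at $w$ give $\sum_{x\sim w}W_-(w,x)=\nu u(w)u'(w)$. Since $W_+(w,x)-W_-(w,x)=2u(x)u'(w)$, it follows that
$$\sum_{x\sim w,\ x\notin T}W_-(w,x)+\sum_{x\in T}W_+(w,x)=u'(w)\Big(\nu u(w)+2\sum_{x\in T}u(x)\Big).$$
If $T$ is empty, the first sum has modulus at least $\tau^2|\nu|/8$. Otherwise, by \eqref{star}, it has modulus at least $\tau^2/8-\tau^2/16$. In both situations, some neighbor $w'\notin T$ satisfies \eqref{enough}. \qed

\subsection{Proof of Theorem \ref{thmpair}}
Fix $y\ne z$. We sort the pairs $(j,k)$ with centers $(y,z)$ into a bounded number of classes. For each class we exhibit two sites $w,w'$ and a function $\Phi$ as in Lemma \ref{lemav} such that, almost surely,
\begin{equation}\label{scheme}
1\le D_{jk}(w,w')\,\Phi(\lambda_j,\lambda_k)\quad\text{on the class,}
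\end{equation}
and $\EE\,\Phi(E,E')\le C$ for distinct $E,E'\in I$. Lemma \ref{lemav}, applied to $\varphi\Phi$, then proves \eqref{pair}. The second assertion of the theorem follows by summing over $y$ and $z$.

\subsubsection*{Case 1: $|W_+(y,z)|\ge\frac12|W_-(y,z)|$.}
Take $Y=\{y,z\}$. By \eqref{N1} and \eqref{N2}, we have $D_{jk}(y,z)\ge\frac12N^{-4}$. Thus $(w,w')=(y,z)$ and $\Phi=2N_Y^4$ have the required properties.

\subsubsection*{Case 2: $|W_+(y,z)|<\frac12|W_-(y,z)|$.}
This is the resonant case. The assumption implies
$$|u(y)u'(z)|\le3|u(z)u'(y)|,\qquad|u(z)u'(y)|\le3|u(y)u'(z)| .$$
By symmetry, we only treat the pairs for which $|u(y)|\ge|u(z)|$. Then $|u(y)|\ge\frac12$ by \eqref{maxvol}, and $|u'(z)|\le3|u'(y)|$. A second use of \eqref{maxvol} gives $|u'(y)|\ge\frac14$. Hence \eqref{hypnd} holds, and Lemma \ref{lemnd} provides $w,w'\in\Lambda_R(y)$. We set
$$Y=\{y,z,w,w'\},\qquad\theta=\theta_{y,Y},\qquad N=N_Y(E,E'),\qquad(E,E')=(\lambda_j,\lambda_k).$$

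Consider the combination $g=W_-(w,\cdot)=u(w)u'-u'(w)u$. It satisfies $(H_L-E)g=\nu u(w)u'$. By \eqref{N2} and \eqref{nd}, $\|g\|_\infty\ge\theta/N$. In view of \eqref{maxvol} and \eqref{N1}, there is thus $v\in\{y,z\}$ such that
\begin{equation}\label{quasi}
g(w)=0,\qquad|g(v)|\ge\frac\theta{2N},\qquad\|g\|_\infty\le2,\qquad\|(H_L-E)g\|_1\le|\nu|N .
\end{equation}
In addition, \eqref{N1} and \eqref{nd} give
\begin{equation}\label{jac}
D_{jk}(w,w')\ge\theta N^{-2}|g(w')|,\qquad\theta|\nu|\le|g(w')|\le2 .
\end{equation}
The triple $(w,w',v)$ takes a bounded number of values, and each value defines a class. We fix one of them. Since $\theta>0$ almost surely, we have $v\neq w$. If $v=w'$, then \eqref{scheme} holds with $\Phi=2\theta^{-2}N^3$, whose expectation is bounded. We may therefore assume that $w,w',v$ are distinct.

We claim that $V_v$ is confined to a short interval. Fix the energies $E,E'$ and the potential outside $\{w,w',v\}$. This fixes $\theta$ and $N$. For $\delta>0$, let $S_\delta$ be the set of values $V_v\in[-A,A]$ for which there exist $V_w,V_{w'}\in[-A,A]$ and a real function $g$ satisfying \eqref{quasi} and $|g(w')|\le\delta$. The quantified variables range over a compact set, so the condition $V_v\in S_\delta$ is Borel in all the data.

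Take two such configurations $(H_L,g)$ and $(\tilde H_L,\tilde g)$. As $g(w)=0$, we have
$$\langle\tilde g,(H_L-E)g\rangle-\langle(\tilde H_L-E)\tilde g,g\rangle=(V_v-\tilde V_v)\,g(v)\tilde g(v)+(V_{w'}-\tilde V_{w'})\,g(w')\tilde g(w').$$
The left side has modulus at most $4|\nu|N$, and the last term at most $2A\delta^2$. Consequently
\begin{equation}\label{diam}
\operatorname{diam}S_\delta\le C\theta^{-2}N^3\big(|\nu|+\delta^2\big).
\end{equation}

We now define
$$\Phi(E,E')=\sum_\delta\frac{2N^2}{\theta\delta}\,\one_{\{V_v\in S_\delta\}},$$
where $\delta$ runs over the integer powers of two in $[\theta|\nu|,2]$. This function does not depend on $V_w$ or $V_{w'}$. For a pair in our class, choose $\delta$ with $\delta/2<|g(w')|\le\delta$. Then $V_v\in S_\delta$, and \eqref{jac} gives \eqref{scheme}. To estimate $\EE\,\Phi$, we integrate first in $V_v$ and use \eqref{diam}:
$$\EE\,\Phi(E,E')\le C\,\EE\Big[\theta^{-3}N^5\sum_\delta\Big(\frac{|\nu|}\delta+\delta\Big)\Big]\le C\,\EE\big[\theta^{-4}N^5\big]\le C .$$
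The last step is the Cauchy--Schwarz inequality, with the moment bounds of Lemmas \ref{lemloc} and \ref{lemnd}. \qed

\section{Proof of the conductivity bounds}\label{proofcond}

For $j\ne k$ and $x\in\TT$, we write $r_{jk}(x)=|x-y_{jk}|+|x-z_{jk}|$.

\subsection{Overlap away from the centers}
Theorem \ref{thmpair} will control the region where $r_{jk}$ is at most of order $\LL(\nu)$. Outside this region we can afford to lose a power of $\nu$, and we use the following estimate.

\begin{prop}\label{proptail}
Assume {\bf(H1)-(H2)}. For $|x-x'|\le1$ and every Borel function $\varphi\ge0$ vanishing outside $I^2$,
$$\EE\sum_{j\ne k}e^{ar_{jk}(x)}\psi_j(x)^2\psi_k(x')^2\,\varphi(\lambda_j,\lambda_k)\le C\iint\frac{\varphi(E,E')}{|E-E'|}\,dE\,dE' .$$
\end{prop}

\begin{proof}
We place the origin at $x$. Given $j\neq k$, put $\nu=\lambda_k-\lambda_j$ and
$$\mu=\max_q|\psi_j(q)|e^{-|q|},\qquad\mu'=\max_q|\psi_k(q)|e^{-|q|},$$
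and let $b,b'$ be sites where these maxima are attained. Then $\psi_j(0)^2\psi_k(x')^2\le e^2(\mu\mu')^2$. The eigenvectors $U=e^{-|b|}\psi_j/\mu$ and $U'=e^{-|b|}\psi_k/\mu'$ are bounded in modulus by $e^{|q-b|}$ at each site $q$, and $|U(b)|=1$.

If $|U'(b)|\le\frac12$, we set $(w,w')=(b,b')$ and find directly that
$$D_{jk}(w,w')\ge\tfrac34(\mu\mu')^2e^{2|w|+2|w'|}.$$
Otherwise, Lemma \ref{lemnd} applies to $U,U'$ at the site $b$. It gives $w,w'\in\Lambda_R(b)$ such that, for every $Y$,
$$D_{jk}(w,w')\ge(\mu\mu')^2e^{4|b|}\,\theta_{b,Y}^2\,|\nu| .$$
In both cases $w\ne w'$ and $b\in\Lambda_R(w)$, and with $Y=\{w,w'\}$ we have
$$(\mu\mu')^2\le Ce^{-2|w|-2|w'|}\,\theta_{b,Y}^{-2}\,|\nu|^{-1}D_{jk}(w,w').$$
Next, \eqref{N3} and $a\le\frac12$ give $e^{ar_{jk}(0)}\le e^{|w|+|w'|}N_Y(\lambda_j,\lambda_k)^3$. Altogether,
$$e^{ar_{jk}(0)}\psi_j(0)^2\psi_k(x')^2\le\frac C{|\nu|}\sum_{w\ne w'}\ \sum_{b\in\Lambda_R(w)}e^{-|w|-|w'|}\,\theta_{b,Y}^{-2}\,N_Y(\lambda_j,\lambda_k)^3\,D_{jk}(w,w').$$
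We apply Lemma \ref{lemav} to each term. Since $\EE[\theta_{b,Y}^{-2}N_Y(E,E')^3]\le C$ on $I^2$, the resulting sum is bounded uniformly in $L$.
\end{proof}

\subsection{Proof of Theorem \ref{thmmain}}
Define $J$ on $\TT$ by the same difference formula as on $\ZZ^d$, and set
$$m_L=L^{-d}\,\EE\sum_{j,k}|\langle\psi_k,J\psi_j\rangle|^2\,\delta_{(\lambda_j,\lambda_k)} .$$
The moment of order $(p,q)$ of $m_L$ is $\EE\langle\delta_0,H_L^pJH_L^qJ\delta_0\rangle$. For large $L$ it equals the corresponding moment of $m$. All these measures are supported in a fixed compact set, so $m_L\to m$ weakly.

Fix $j\ne k$, and abbreviate $y=y_{jk}$, $z=z_{jk}$, $r=r_{jk}$ and $\nu=\lambda_k-\lambda_j$. As a substitute for $X_1$ on the torus we use
$$\xi(x)=\frac L{2\pi}\sin\frac{2\pi(x_1-y_1)}L,\qquad|\xi(x)|\le r(x).$$
The operator $J-i[H_L,\xi]$ connects $x$ only to $x\pm e_1$, with matrix elements bounded by $C(1+r(x))/L$. Therefore
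$$|\langle\psi_k,J\psi_j\rangle|\le|\nu|\sum_xr(x)|\psi_j(x)\psi_k(x)|+\frac CL\sum_{|x-x'|\le1}(1+r(x))\,|\psi_j(x)\psi_k(x')| .$$
Put $\ell(\nu)=2\LL(\nu)/a$, so that $\ell(\nu)\ge1$ and $e^{-a\ell(\nu)/2}\le|\nu|$. The sites with $r(x)\le\ell(\nu)$ contribute at most $\ell(\nu)$ to the first sum, and there are no such sites unless $|y-z|\le\ell(\nu)$. To all other terms we apply the Cauchy--Schwarz inequality with the weight $e^{ar}$. Since $r(x)\ge|x-y|$, we have
$$\sum_{r(x)>\ell(\nu)}r(x)^2e^{-ar(x)}\le C|\nu|,\qquad\sum_x(1+r(x))^2e^{-ar(x)}\le C,$$
and we arrive at
\begin{equation}\label{split}
|\langle\psi_k,J\psi_j\rangle|^2\le C\nu^2\ell(\nu)^2\,\one_{\{|y-z|\le\ell(\nu)\}}+C\big(|\nu|^3+L^{-2}\big)\sum_{|x-x'|\le1}e^{ar(x)}\psi_j(x)^2\psi_k(x')^2 .
\end{equation}

Let $\varphi\ge0$ be continuous, with compact support in $I^2\setminus\{E=E'\}$. For the first term of \eqref{split} we apply Theorem \ref{thmpair}, for each $(y,z)$, to the function $\varphi\,\nu^2\ell(\nu)^2\one_{\{|y-z|\le\ell(\nu)\}}$. For given $\nu$, at most $CL^d\ell(\nu)^d$ pairs $(y,z)$ contribute. For the second term we use Proposition \ref{proptail}. The result is
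$$\int\varphi\,dm_L\le C\iint\varphi(E,E')\Big(\nu^2\LL(\nu)^{d+2}+\frac1{L^2|\nu|}\Big)dE\,dE' .$$
Letting $L\to\infty$, and using the regularity of Borel measures, we obtain the theorem for sets which do not meet the diagonal.

It remains to show that $\Delta=\{(E,E):E\in I\}$ carries no mass. This is the usual virial argument; compare \cite{Simon}. By \eqref{defm} and dominated convergence,
\begin{equation}\label{diag}
m(\Delta)=\lim_{t_0\to\infty}\EE\,\frac1{t_0}\int_0^{t_0}\langle\one_I(H)\delta_0,e^{itH}Je^{-itH}J\delta_0\rangle\,dt .
\end{equation}
Under {\bf(H2)} the spectrum in $I$ is almost surely pure point \cite{AM,ASFH}. Thus $\one_I(H)\delta_0$ is a norm limit of finite sums of eigenvectors. Let $H\psi=\lambda\psi$, and let $Q_\lambda=\one_{\{\lambda\}}(H)$. The time average of $\langle\psi,e^{itH}Je^{-itH}J\delta_0\rangle$ converges to $\langle\psi,Q_\lambda JQ_\lambda J\delta_0\rangle$. Now $J$ is the strong limit of $i[H,\xi_n]$, where $\xi_n(x)=\max(-n,\min(n,x_1))$ is bounded, and $Q_\lambda[H,\xi_n]Q_\lambda=0$. Hence $Q_\lambda JQ_\lambda=0$. The integrand in \eqref{diag} is uniformly bounded, and we conclude that $m(\Delta)=0$. \qed

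\subsection{Proof of Corollary \ref{cormain}}
Let $B\subset(-\nu_0,\nu_0)$. In both situations of the corollary, only points of $I^2$ contribute to \eqref{kubo}. For every $\nu\ne0$, the function $E\mapsto(f(E)-f(E+\nu))/\nu$ is nonnegative and has integral one. Theorem \ref{thmmain} therefore gives
$$\Sigma(B)\le C\int_B\nu^2\LL(\nu)^{d+2}\,d\nu .$$
This is the bound on the density. The bound on $\limsup\sigma_\eta(\nu)$ follows, because the majorant is continuous and $\Sigma$ has finite mass outside $(-\nu_0,\nu_0)$. \qed

\section{Technical lemmas}\label{sectech}

Here we prove the algebraic fact behind \eqref{star}. For a function $u$ on $\ZZ^d$ and scalars $E,\nu$, we write
$$h(x)=\sum_{y\sim x}u(y)+(V_x-E)u(x),\qquad\Pi(w)=u(w)\prod_T\Big(\nu u(w)+2\sum_{x\in T}u(x)\Big),$$
where $T$ runs over the nonempty sets of neighbors of $w$.

\begin{lem}\label{lemgen}
Let $F$ be a field of characteristic zero, and let $(V_x)_{x\in\ZZ^d}$ be elements of $F$ which are algebraically independent over $\QQ$. Let $E,\nu\in F$, and let $u:\ZZ^d\to F$ be a nonzero function with $h\equiv0$. Then $\Pi(w)\ne0$ for some $w$.
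\end{lem}

\begin{proof}
Let $S$ be the support of $u$, and let $s(r)=\#(S\cap\Lambda_r)$. If a point $x\in S$ had maximal first coordinate, the equation $h(x+e_1)=0$ would read $u(x)=0$. Hence $S$ is infinite and $s(r)\to\infty$.

Put $F_0=\QQ(E,\nu)$, and let $t(r)$ be the transcendence degree over $F_0$ of the field generated over $F_0$ by the $s(r+1)$ elements $u(x)$, $x\in S\cap\Lambda_{r+1}$. For $x\in S\cap\Lambda_r$, this field contains $V_x=E-u(x)^{-1}\sum_{y\sim x}u(y)$. Since $F_0$ has transcendence degree at most two over $\QQ$, we get
\begin{equation}\label{lower}
t(r)\ge s(r)-2 .
\end{equation}

Suppose that $\Pi\equiv0$. We claim that for each $w\in S$, the elements $u(x)$, $x\in S\cap\Lambda_2(w)$, satisfy a nontrivial linear relation over $F_0$. If some neighbor $y$ of $w$ lies outside $S$, then $h(y)=0$ is such a relation, in which $u(w)$ has coefficient one. If all neighbors of $w$ lie in $S$, a vanishing factor of $\Pi(w)$ provides the relation.

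Some residue class modulo $5\ZZ^d$ contains at least $5^{-d}s(r-1)$ points $w$ of $S\cap\Lambda_{r-1}$. The corresponding cubes $\Lambda_2(w)$ are disjoint and contained in $\Lambda_{r+1}$. We can discard one generator in each of them, so that
$$t(r)\le s(r+1)-5^{-d}s(r-1).$$
Together with \eqref{lower}, this gives $s(r+1)\ge(1+5^{-d})s(r-1)-2$. As $s(r)\to\infty$, the function $s$ grows exponentially. This contradicts $s(r)\le(2r+1)^d$.
\end{proof}

We finally make this statement quantitative, by the Rabinowitsch argument for the Nullstellensatz.

\begin{lem}\label{lemalg}
There are an integer $n\ge1$ and a nonzero real polynomial $P$ in the variables $(V_x)_{x\in\Lambda_n}$, both depending only on $d$, with the following property. For every $M\ge1$ there is $c_M>0$ such that, if $V,u:\Lambda_n\to[-M,M]$ and $E,\nu\in[-M,M]$ satisfy $h=0$ on $\Lambda_{n-1}$ and $|u(0)|\ge1/M$, then for some $w\in\Lambda_{n-1}$ every factor of $\Pi(w)$ has modulus at least $c_M|P(V)|$.
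\end{lem}

\begin{proof}
Treat the $V_x$, $x\in\ZZ^d$, as indeterminates, and let $\mathbb K$ be their field of rational functions over $\QQ$. In the polynomial ring over $\mathbb K$ in the variables $E$, $\nu$, $\zeta$ and $u(x)$, $x\in\ZZ^d$, consider the ideal generated by all $h(x)$, all $\Pi(x)$, and $1-\zeta u(0)$. If it were proper, it would lie in a maximal ideal. The quotient would be a field containing $\mathbb K$ in which Lemma \ref{lemgen} fails.

Hence $1$ is a finite combination of these generators. Clearing denominators and choosing $n$ large, we obtain a polynomial identity
$$P(V)=\sum_{x\in\Lambda_{n-1}}\big(\alpha_x\,h(x)+\beta_x\,\Pi(x)\big)+\gamma\,(1-\zeta u(0)).$$
Here $P\ne0$, and $\alpha_x,\beta_x,\gamma$ are polynomials with rational coefficients in $E,\nu,\zeta$ and $(V_x,u(x))_{x\in\Lambda_n}$. We evaluate this identity at the given data, with $\zeta=1/u(0)$, and obtain
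$$|P(V)|\le C_M\max_{w\in\Lambda_{n-1}}|\Pi(w)| .$$
Each factor of $\Pi(w)$ is bounded above in terms of $M$ and $d$. At a maximizing site $w$, each factor therefore has modulus at least $c_M|P(V)|$.
\end{proof}

\end{document}
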